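\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Zm}{Z_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Polymer Dynamics via Square Roots:\\ A Short Proof of Rapid Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An abstract polymer model assigns probabilities to sets of mutually compatible
weighted objects. Friedrich, Göbel, Krejca, and Pappik showed how to sample from
such a model in polynomial time under their clique dynamics condition. The
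condition only guarantees that a certain distance between two coupled Markov
chains does not grow in expectation, and most of their mixing analysis is a
martingale argument that copes with this lack of contraction. We observe that
the square root of the same distance contracts in every step. This gives a
one-page proof of their sampling theorem and lowers the mixing bound from cubic
to quadratic in the number of cliques. An optional second lemma shows that their
assumption on the range of the function in the condition can be dropped.
\end{abstract}

\section{Introduction}\label{sec:intro}

At low temperature, a typical configuration of a spin system often looks like a
ground state with scattered defects. Polymer models record just these defects,
their weights, and which of them may occur together. Since the work of Helmuth
et~al.~\cite{HPR}, they have been a standard route to counting and sampling
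algorithms for such systems.

Formally, a \emph{polymer model} $\PM=(\C,w,\not\sim)$ has a countable set
$\C\neq\emptyset$ of \emph{polymers}, a weight $w_\gamma>0$ for each
$\gamma\in\C$, and a reflexive, symmetric \emph{incompatibility} relation
$\not\sim$. A \emph{family} is a finite set of polymers in which no two distinct
members are incompatible. The \emph{partition function}, assumed finite, and the
\emph{Gibbs distribution} on families are
\[
  Z=\sum_{\Gamma\text{ family}}\ \prod_{\gamma\in\Gamma}w_\gamma
  \qquad\text{and}\qquad
  \mu(\Gamma)=\frac1Z\prod_{\gamma\in\Gamma}w_\gamma .
\]
Two computational tasks are of interest:
\begin{enumerate}[(1)]
  \item drawing a family whose law is within total-variation distance $\eps$ of
        $\mu$;
  \item estimating $Z$ up to a factor of $1\pm\eps$.
\end{enumerate}
In applications, $\C$ is exponentially large but is a union of few
\emph{cliques}, that is, sets of pairwise incompatible polymers. Running times
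are therefore measured in the size $m$ of a \emph{clique cover}
$\Lambda_1\cup\dots\cup\Lambda_m=\C$. We write
$Z_i=1+\sum_{\gamma\in\Lambda_i}w_\gamma$ and $\Zm=\max_i Z_i$.

\subsection{Known Algorithmic Results}

Algorithms for these tasks mostly follow one of two approaches.

\paragraph{(i) Cluster Expansion}
Here one truncates a series for $\ln Z$~\cite{HPR}. Convergence of the series is
ensured by a weight condition such as that of Koteck\'y and Preiss~\cite{KP} or
the less restrictive one of Fern\'andez and Procacci~\cite{FP}.

\paragraph{(ii) Markov Chain Monte Carlo}
Chen et~al.~\cite{CGGPSV} introduced a chain that inserts and deletes single
polymers, and Blanca et~al.~\cite{BCP} turned it into a perfect sampler. Both
analyses use a weight condition that holds with a constant margin. Friedrich
et~al.~\cite{FGKP} defined a chain for arbitrary clique covers and proved rapid
mixing under the following condition, which asks for no margin and is implied by
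the Fern\'andez--Procacci condition. Let
\[
  N(\gamma)=\{\gamma'\in\C\setminus\{\gamma\}\mid\gamma'\not\sim\gamma\}
  \qquad\text{and}\qquad
  p_\gamma=\frac{w_\gamma}{1+w_\gamma}.
\]

\begin{condition}[Clique Dynamics~\cite{FGKP}]\label{cond}
The function $f\colon\C\to\R_{>0}$ satisfies, for all $\gamma\in\C$,
\[
  \sum_{\gamma'\in N(\gamma)}p_{\gamma'}f(\gamma')\le f(\gamma).
\]
\end{condition}

\paragraph{Comparison of Established Proof Techniques}
Given a margin, path coupling yields a contraction directly. The recent short
spectral-gap proof for the hard-core model by G\"obel et~al.~\cite{GJMPPS} also
works with a margin. Without one, the expected distance between coupled chains
may stay constant. The classical bounds for this case (see~\cite{BD}) are
polynomial in the range of the distance, which here can be exponential.
Greenberg et~al.~\cite{GPR} handle exponential ranges through the logarithm of
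the distance. Friedrich et~al.\ correct and reprove that result
\cite[Theorem~5 and Appendix~A]{FGKP}. They extend the logarithm to zero, bound
the second moment of its increments by a case distinction, construct a
submartingale, and apply optional stopping to bound the expected coupling time.
We know of no shorter proof of their theorem in the literature.

\subsection{Our Results}

We give a short proof of the main theorem of~\cite{FGKP}. The notions used in
its statement are recalled in Sections~\ref{sec:prelim} and~\ref{sec:algo}.

\begin{theorem}\label{thm:sampling}
Consider a computationally feasible polymer model with a clique cover of
size~$m$, and suppose that
\begin{enumerate}[(a)]
  \item Condition~\ref{cond} holds for some function $f$,
  \item $\Zm\in\poly(m)$, and
  \item each of the distributions $\mu_{|\Lambda_i}$ can be sampled in time
        $\poly(m)$.
\end{enumerate}
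Then, for every $\eps\in(0,1]$, an $\eps$-approximate sample from $\mu$ can be
drawn in time $\poly(m)\ln(2/\eps)$.
\end{theorem}

The original statement \cite[Theorem~2]{FGKP} promises time $\poly(m/\eps)$ and
assumes in addition that
$\mathrm{e}^{-\poly(m)}\le f\le\mathrm{e}^{\poly(m)}$. Its counting counterpart
\cite[Theorem~3]{FGKP} also holds without this assumption.

\begin{theorem}\label{thm:counting}
Under the assumptions of Theorem~\ref{thm:sampling}, for every $\eps\in(0,1]$, a
randomized $\eps$-approximation of $Z$ can be computed in time $\poly(m/\eps)$.
\end{theorem}

Our proof rests on one identity. If $\delta$ and $\delta'$ are the distances
before and after a step, then
\begin{equation}\label{eq:identity}
  2\sqrt{\delta}\sqrt{\delta'}
  =\delta+\delta'-\bigl(\sqrt{\delta}-\sqrt{\delta'}\bigr)^2 .
\end{equation}
So if $\delta$ does not grow in expectation, any fluctuation makes $\sqrt\delta$
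shrink in expectation. The moves that empty a clique fluctuate enough, because
the $m$ cliques together cover all disagreements. The resulting one-step
contraction (Lemma~\ref{lem:contraction}) replaces the whole martingale
argument, and Markov's inequality finishes the proof. This already gives the
theorems of~\cite{FGKP} as stated there. Lemma~\ref{lem:flatten} is needed only
to remove the bounds on $f$. Table~\ref{tab} compares the mixing times.

\begin{table}[t]
\centering
\caption{Mixing time of the clique dynamics under Condition~\ref{cond}, where
$F=\sup f/\inf f$. As usual, $m\ge2$ and $\eps\le1/2$, so that the logarithms
are bounded away from zero.}\label{tab}
\medskip
\begin{tabular}{ll}
\toprule
\textbf{Result} & \textbf{Mixing time}\\
\midrule
\cite[Theorem~9]{FGKP} & $O\bigl(m^3\Zm\ln^2(m^2\Zm^2F)\ln(1/\eps)\bigr)$\\
Theorem~\ref{thm:mixing} & $O\bigl(m^2\Zm\ln(m\Zm F/\eps)\bigr)$\\
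Theorem~\ref{thm:free} & $O\bigl(m^2\Zm\ln(m\Zm/\eps)\bigr)$\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are due to others. The chain, the coupling, the distance,
the fact that the distance does not grow, and the reduction from counting to
sampling along cliques all come from~\cite{FGKP}. We rederive the non-growth one
polymer at a time, in the style of Dobrushin's method (see~\cite{DGJ}). Taking
the square root of a fluctuating martingale is the device behind the
evolving-set bounds of Morris and Peres~\cite{MP}, and concave functions of a
distance are a familiar source of contraction (see, e.g.,~\cite{EM}).
Lemma~\ref{lem:flatten} is an analogue of a lemma of Dyer
et~al.~\cite[Lemma~15]{DGJ}, with a bound that does not depend on the number of
polymers, and its proof is a form of the Schur test. What we add is that these
elementary tools suffice for the clique dynamics. The coupling inequality is the
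only fact about mixing that we use without proof.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dynamics} describes
the chain and states the contraction and the mixing bounds.
Section~\ref{sec:algo} turns them into algorithms. The proofs are collected in
the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and $\oplus$ for symmetric difference. For a
function $g$ on $\C$, we let $g_{\min}$ and $g_{\max}$ be its infimum and
supremum. An \emph{$\eps$-approximate sample} from $\mu$ is a random family whose
law $\nu$ satisfies $\dtv(\nu,\mu)\le\eps$. A \emph{randomized
$\eps$-approximation} of $Z$ is a random number that lies in
$[(1-\eps)Z,(1+\eps)Z]$ with probability at least $3/4$.

\subsection{Restricted Polymer Models}

For $K\subseteq\C$, we denote by $Z_{|K}$ and $\mu_{|K}$ the partition function
and the Gibbs distribution obtained by deleting all polymers outside $K$. A
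family meets each clique at most once, so it has at most $m$ members. For the
same reason, $Z_{|\Lambda_i}=Z_i$, and $\mu_{|\Lambda_i}$ gives probability
$1/Z_i$ to $\emptyset$ and $w_\gamma/Z_i$ to $\{\gamma\}$ for
$\gamma\in\Lambda_i$. The cliques of a cover may overlap.

\subsection{Markov Chains}

Let $P$ be a transition matrix on a countable set, with stationary distribution
$\mu$. The \emph{mixing time} $\tau(\eps)$ is the least $t$ such that
$\dtv(P^t(x,\cdot),\mu)\le\eps$ for all states $x$. If $(X_t)$ and $(Y_t)$ are
copies of the chain on one probability space, with $X_0=x$ and $Y_0\sim\mu$,
then $Y_t\sim\mu$, and the \emph{coupling inequality} gives
\begin{equation}\label{eq:coupling}
  \dtv\bigl(P^t(x,\cdot),\mu\bigr)\le\Pr[X_t\neq Y_t].
\end{equation}

\section{Polymer Dynamics}\label{sec:dynamics}

Fix a polymer model and a clique cover of size $m$. We describe the chain
of~\cite{FGKP} through random moves that do not depend on the current state.

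\begin{definition}[Clique Dynamics]\label{def:chain}
A \emph{move} is generated by picking $i\in[m]$ uniformly and drawing a family
from $\mu_{|\Lambda_i}$.
\begin{itemize}
  \item If this family is empty, the move \emph{clears} $\Lambda_i$: it maps
        $\Gamma$ to $\Gamma\setminus\Lambda_i$.
  \item If it is $\{\gamma\}$, the move \emph{proposes} $\gamma$: it maps
        $\Gamma$ to $\Gamma\cup\{\gamma\}$ if $\Gamma\cap N(\gamma)=\emptyset$,
        and to $\Gamma$ otherwise.
\end{itemize}
The \emph{clique dynamics} is the Markov chain on families that applies an
independent move in each step.
\end{definition}

Let $z_\gamma=\sum_{i\colon\gamma\in\Lambda_i}1/Z_i$. A move clears a clique
containing $\gamma$ with probability $z_\gamma/m$, and it proposes $\gamma$ with
probability $w_\gamma z_\gamma/m$. Each move changes a family by at most one
polymer. For distinct families $\Gamma$ and $\Gamma\cup\{\gamma\}$, we thus have
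$P(\Gamma,\Gamma\cup\{\gamma\})=w_\gamma P(\Gamma\cup\{\gamma\},\Gamma)$. This is
detailed balance, so $\mu$ is stationary.

We say that a move \emph{touches} $\gamma$ in either of these two cases. This
has probability
\begin{equation}\label{eq:r}
  r_\gamma=\frac{(1+w_\gamma)z_\gamma}{m}\in\Bigl[\frac1{m\Zm},\,1\Bigr],
\end{equation}
and the probability of proposing $\gamma$ equals $p_\gamma r_\gamma$. For
$g\colon\C\to\R_{>0}$, we put
\[
  \delta(X,Y)=\sum_{\gamma\in X\oplus Y}\frac{g(\gamma)}{r_\gamma}
  \qquad\text{and}\qquad
  \beta=\frac1{8m^2\Zm}.
\]
The next lemma is the core of the paper. For the theorems of~\cite{FGKP}, only
the case $g=f$ and $\eta=0$ is needed.

\begin{lemma}\label{lem:contraction}
Let $\eta\ge0$, and let $g\colon\C\to\R_{>0}$ satisfy, for all $\gamma\in\C$,
\begin{equation}\label{eq:relaxed}
  \sum_{\gamma'\in N(\gamma)}p_{\gamma'}g(\gamma')\le(1+\eta)\,g(\gamma).
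\end{equation}
If $X'$ and $Y'$ arise from families $X$ and $Y$ by the same random move, then
\[
  \E\Bigl[\sqrt{\delta(X',Y')}\Bigr]
  \le\Bigl(1-\beta+\frac\eta2\Bigr)\sqrt{\delta(X,Y)} .
\]
\end{lemma}

Iterating the lemma bounds the mixing time.

\begin{theorem}\label{thm:mixing}
If Condition~\ref{cond} holds for a function $f$ with
$0<f_{\min}\le f_{\max}<\infty$, then $\mu$ is the only stationary distribution
of the clique dynamics and, for all $\eps\in(0,1]$,
\[
  \tau(\eps)\le\Bigl\lceil 4m^2\Zm
  \ln\Bigl(\frac{2m^2\Zm}{\eps^2}\cdot\frac{f_{\max}}{f_{\min}}\Bigr)\Bigr\rceil .
\]
\end{theorem}

\subsection{Removing the Dependence on $f$}

Lemma~\ref{lem:contraction} tolerates a small violation of
Condition~\ref{cond}. We can spend this tolerance on replacing $f$ by a function
of small range.

\begin{lemma}\label{lem:flatten}
If Condition~\ref{cond} holds for some $f$, then, for every $\eta>0$, there is a
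function $g$ that satisfies~\eqref{eq:relaxed} and $1\le g\le1+m(\Zm-1)/\eta$.
\end{lemma}

The choice $\eta=\beta$ gives a bound in which $f$ does not appear.

\begin{theorem}\label{thm:free}
If Condition~\ref{cond} holds for some $f$, then $\mu$ is the only stationary
distribution of the clique dynamics and, for all $\eps\in(0,1]$,
\[
  \tau(\eps)\le\Bigl\lceil 8m^2\Zm
  \ln\Bigl(\frac{16m^5\Zm^3}{\eps^2}\Bigr)\Bigr\rceil .
\]
\end{theorem}

\section{Algorithmic Results}\label{sec:algo}

We use the cost model of~\cite{FGKP}. A model with a clique cover is
\emph{computationally feasible} if time $\poly(m)$ suffices to pick a uniformly
random clique, to decide $\gamma\in\Lambda_i$, to decide $\gamma\not\sim\gamma'$,
to evaluate a weight, and to insert into a family, delete from it, or test it
for emptiness. Below, $B\in\poly(m)$ is the upper bound on $\Zm$ from
assumption~(b).

\subsection{Sampling From the Gibbs Distribution}

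The sampler for Theorem~\ref{thm:sampling} starts the clique dynamics at
$\emptyset$ and returns its state after
\begin{equation}\label{eq:steps}
  t=\bigl\lceil 8m^2B\ln(16m^5B^3/\eps^2)\bigr\rceil
\end{equation}
steps. It needs no access to $f$.

\subsection{Approximation of the Partition Function}

For Theorem~\ref{thm:counting}, we use self-reducibility~\cite{JVV}, adding one
clique at a time as in~\cite{FGKP}. Let $K_0=\emptyset$ and
$K_i=\Lambda_1\cup\dots\cup\Lambda_i$. The probability that a sample from
$\mu_{|K_i}$ is contained in $K_{i-1}$ is $\sigma_i=Z_{|K_{i-1}}/Z_{|K_i}$, and
$\prod_{i\in[m]}\sigma_i=1/Z$. Put $\alpha=\eps/(8mB)$ and
$s=\lceil m/\alpha^2\rceil$. For each $i$, the algorithm draws $s$ independent
$\alpha$-approximate samples from $\mu_{|K_i}$ and computes the fraction
$\widehat\sigma_i$ of them that are contained in $K_{i-1}$. It returns
$1/\prod_i\widehat\sigma_i$, or $0$ if the product vanishes.

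\appendix

\section{Appendix: Polymer Dynamics}

This appendix proves the statements of Section~\ref{sec:dynamics}. Its first two
proofs contain the entire mixing analysis needed for the theorems
of~\cite{FGKP}.

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Write $D=X\oplus Y$, $D'=X'\oplus Y'$, $\delta=\delta(X,Y)$, and
$\delta'=\delta(X',Y')$. If $X=Y$, then $X'=Y'$, so assume $\delta>0$.

\medskip
\emph{Bounding the mean.}
If the move does not touch $\gamma$, then $\gamma\in D'$ exactly if
$\gamma\in D$. If it clears a clique containing $\gamma$, then
$\gamma\notin D'$. If it proposes $\gamma$, then each of the two families
contains $\gamma$ afterward exactly if it was disjoint from $N(\gamma)$, so
$\gamma\in D'$ requires $N(\gamma)\cap D\neq\emptyset$. Hence
\[
  \Pr[\gamma\in D']\le(1-r_\gamma)\,\mathbf 1\{\gamma\in D\}
  +p_\gamma r_\gamma\,|N(\gamma)\cap D| .
\]
Multiply by $g(\gamma)/r_\gamma$ and sum over all $\gamma\in\C$. Using the
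symmetry of $\not\sim$, then~\eqref{eq:relaxed}, and then $r_\gamma\le1$, we get
\begin{equation}\label{eq:mean}
  \E[\delta']
  \le\delta+\sum_{\gamma\in D}
     \Bigl(-g(\gamma)+\sum_{\gamma'\in N(\gamma)}p_{\gamma'}g(\gamma')\Bigr)
  \le\delta+\eta\sum_{\gamma\in D}g(\gamma)
  \le(1+\eta)\delta .
\end{equation}

\emph{Bounding the fluctuation.}
Let $\delta_i=\sum_{\gamma\in D\cap\Lambda_i}g(\gamma)/r_\gamma$. The cliques
cover $D$, so $\sum_i\delta_i\ge\delta$, and thus
$\sum_i\delta_i^2\ge\delta^2/m$ by the Cauchy--Schwarz inequality. For each $i$,
the move picks $i$ and clears $\Lambda_i$ with probability at least $1/(m\Zm)$.
In that case, $\delta'=\delta-\delta_i$ and
$\sqrt\delta-\sqrt{\delta'}=\delta_i/(\sqrt\delta+\sqrt{\delta'})
\ge\delta_i/(2\sqrt\delta)$. These $m$ events are disjoint, so
\begin{equation}\label{eq:fluctuation}
  \E\Bigl[\bigl(\sqrt\delta-\sqrt{\delta'}\bigr)^2\Bigr]
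  \ge\frac1{m\Zm}\sum_{i\in[m]}\frac{\delta_i^2}{4\delta}
  \ge\frac{\delta}{4m^2\Zm}=2\beta\delta .
\end{equation}

\emph{Combining the bounds.}
Taking expectations in~\eqref{eq:identity} and inserting~\eqref{eq:mean}
and~\eqref{eq:fluctuation} gives
$2\sqrt\delta\,\E\bigl[\sqrt{\delta'}\bigr]\le(2+\eta-2\beta)\delta$. Divide by
$2\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $g$ and $\eta$ be as in Lemma~\ref{lem:contraction}, with
$0<g_{\min}\le g_{\max}<\infty$. Two distinct families $X$ and $Y$ differ in at
least one and at most $2m$ polymers, so~\eqref{eq:r} gives
\[
  g_{\min}\le\delta(X,Y)\le2m^2\Zm\,g_{\max}.
\]
Start $X_0$ at any family $\Gamma$, draw $Y_0$ from $\mu$, and apply the same
moves to both. By~\eqref{eq:coupling}, Markov's inequality, and $t$ applications
of Lemma~\ref{lem:contraction},
\begin{equation}\label{eq:tv}
  \dtv\bigl(P^t(\Gamma,\cdot),\mu\bigr)
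  \le\frac{\E\bigl[\sqrt{\delta(X_t,Y_t)}\bigr]}{\sqrt{g_{\min}}}
  \le\sqrt{2m^2\Zm\frac{g_{\max}}{g_{\min}}}\;
     \mathrm{e}^{-(\beta-\eta/2)t}.
\end{equation}
For $g=f$ and $\eta=0$, the right-hand side is at most $\eps$ as soon as $t$
reaches the stated bound. Since the chain converges to $\mu$ from every state,
it has no other stationary distribution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flatten}]
Let $W=\sum_{\gamma\in\C}p_\gamma\le m(\Zm-1)$. For $k\ge1$, a \emph{$k$-walk} is
a sequence $\omega=(\gamma_1,\dots,\gamma_k)$ with $\gamma_{j+1}\in N(\gamma_j)$
for all $j<k$. Its weight is $p(\omega)=p_{\gamma_1}\cdots p_{\gamma_k}$. Since
$1\le(x+1/x)/2$ for $x>0$, and since reversal is a weight-preserving bijection on
$k$-walks,
\[
  \sum_{\omega}p(\omega)
  \le\sum_{\omega}\frac{p(\omega)}2
     \Bigl(\frac{f(\gamma_k)}{f(\gamma_1)}+\frac{f(\gamma_1)}{f(\gamma_k)}\Bigr)
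  =\sum_{\omega}p(\omega)\frac{f(\gamma_k)}{f(\gamma_1)}
  \le W .
\]
The last step applies Condition~\ref{cond} to the sums over
$\gamma_k,\gamma_{k-1},\dots,\gamma_2$ in turn. All terms are non-negative, so
these rearrangements are also valid for infinite $\C$.

Define $u_0\equiv1$ and
$u_{k+1}(\gamma)=\sum_{\gamma'\in N(\gamma)}p_{\gamma'}u_k(\gamma')$. For
$k\ge1$, the number $u_k(\gamma)$ is the total weight of the $k$-walks that start
in $N(\gamma)$, so $u_k(\gamma)\le W$. Therefore
$g=\sum_{k\ge0}(1+\eta)^{-k}u_k$ satisfies $1\le g\le1+W/\eta$, and
\[
  \sum_{\gamma'\in N(\gamma)}p_{\gamma'}g(\gamma')
  =\sum_{k\ge0}(1+\eta)^{-k}u_{k+1}(\gamma)
  =(1+\eta)\bigl(g(\gamma)-1\bigr)\le(1+\eta)\,g(\gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Take $g$ from Lemma~\ref{lem:flatten} with $\eta=\beta$. Then
$g_{\max}/g_{\min}\le1+8m^3\Zm(\Zm-1)\le8m^3\Zm^2$, so the right-hand side
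of~\eqref{eq:tv} is at most $\sqrt{16m^5\Zm^3}\,\mathrm{e}^{-\beta t/2}$. Both
claims follow as in the proof of Theorem~\ref{thm:mixing}.
\end{proof}

\section{Appendix: Algorithmic Results}

It remains to verify the two algorithms of Section~\ref{sec:algo}.

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
By Theorem~\ref{thm:free}, the state after the number of steps
in~\eqref{eq:steps} is an $\eps$-approximate sample, and this number is in
$\poly(m)\ln(2/\eps)$. (Under the bounds on $f$ assumed in~\cite{FGKP}, we have
$\ln(f_{\max}/f_{\min})\in\poly(m)$, so Theorem~\ref{thm:mixing} already shows
that $\poly(m)\ln(2/\eps)$ steps suffice.)

Generating a move takes time $\poly(m)$ by feasibility and assumption~(c). The
current family has at most $m$ members. Applying the move therefore takes at
most $m$ membership or incompatibility tests and at most one deletion or
insertion, which again costs time $\poly(m)$.
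\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Deleting polymers preserves Condition~\ref{cond}, and
$\Lambda_1,\dots,\Lambda_i$ is a clique cover of $K_i$. The sampler above
therefore yields each $\alpha$-approximate sample from $\mu_{|K_i}$ in time
$\poly(m)\ln(2/\alpha)$, and the total time is $\poly(m/\eps)$.

Every family in $K_i$ is a family in $K_{i-1}$ together with at most one polymer
of $\Lambda_i$. Thus $Z_{|K_i}\le Z_{|K_{i-1}}Z_i$, and so $\sigma_i\ge1/B$. The
mean of $\widehat\sigma_i$ is within $\alpha$ of $\sigma_i$, and its variance is
at most $1/(4s)\le\alpha^2/(4m)$. By Chebyshev's inequality and a union bound,
with probability at least $3/4$, all $i\in[m]$ satisfy
\[
  |\widehat\sigma_i-\sigma_i|\le2\alpha\le\frac{\eps}{4m}\,\sigma_i .
\]
In that case, $1-\eps/4\le Z\prod_i\widehat\sigma_i\le\mathrm{e}^{\eps/4}$, and
the output lies in $[(1-\eps)Z,(1+\eps)Z]$.
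\end{proof}

\end{document}
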